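# Efficient estimation in functional single index models under arbitrary sampling plans

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the efficiency bound for the index in the functional single-index model of Jiang and Wang (2011), and construct an estimator that attains it in the local asymptotic minimax sense. The result covers sparse, dense and mixed sampling, with time-invariant or longitudinal covariates. The estimator needs no initial value and no covariance model. The link needs only a Hölder continuous gradient, and the design density needs no smoothness. The bound can be smaller, by an arbitrarily large factor, than the variance of generalized least squares with the true covariance. For dense data it can vanish, and the estimator then converges faster than $n^{-1/2}$.

## 1. Introduction

In the single-index model
$$E(Y\mid Z)=m(\beta_0^TZ),\tag{1.1}$$
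the direction $\beta_0$ can be estimated at the $\sqrt n$-rate although $m$ is unknown. Available methods include weighted average derivatives [Powell, Stock and Stoker (1989)], profile least squares [Härdle, Hall and Ichimura (1993)] and minimum average variance estimation, or MAVE [Xia et al. (2002)].

For longitudinal data, Jiang and Wang (2011) introduced the model
$$E\{Y(t)\mid Z(t)\}=\mu\{t,\beta_0^TZ(t)\},\tag{1.2}$$
observed at i.i.d. times that are independent of the process. Their Theorem 3.1 gives asymptotic normality of a MAVE estimator started in an $n^{-1/2}$-neighborhood of $\beta_0$. It assumes three bounded derivatives of the link and of the design density. The estimator ignores within-subject dependence.

Later work uses this dependence through generalized least squares (GLS). Ma, Liang and Tsai (2014) and Chen et al. (2015) do so for partially linear single-index models with a univariate link. The latter paper covers sparse and dense data, and its Remark 2 leaves efficient estimation open. Zhang et al. (2026) develop empirical likelihood inference for bounded clusters. In related marginal models, efficiency theory also leads to GLS [Wang, Carroll and Lin (2005), Cheng, Zhou and Huang (2014), Cheng, Honda and Li (2016)].

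Those efficiency results do not describe (1.2), for two reasons. First, (1.2) conditions only on the current covariates, so GLS can be inconsistent [Pepe and Anderson (1994)]. Hristache and Patilea (2016) study bounds for finitely many restrictions with different conditioning variables, whereas (1.2) has a continuum of them and an unknown link. Second, the independence of the visits from the process is itself informative. For finitely many scheduled visits, the missing-data theory of Robins and Rotnitzky (1995) exploits such information by augmentation. We use a continuous-time version of that idea.

We find the optimal covariance in (1.2) for every sampling plan and attain it with a single estimator. Section 2 defines the estimator, Section 3 states the results, Section 4 gives two examples, and Section 5 discusses limitations. Assumptions and proofs are in the Appendices.

## 2. Methodology

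Write $Z=(Z^\circ,X)$, where $Z^\circ$ is scalar and $X\in\mathbb R^q$. Parametrize the direction by $\beta\propto(1,\theta^T)^T$, and put $U_\theta=Z^\circ+\theta^TX$ and $U=U_{\theta_0}$.

A *visit* is a triple $W=(T,Z,Y)$ with $T\in[0,1]$. A subject generates the visits
$$W_j=(T_j,\,w(\xi,T_j,\eta_j)),\qquad j=1,2,\ldots.\tag{2.1}$$
Here $w$ is measurable, and the trajectory $\xi$, the i.i.d. times $T_j$ and the i.i.d. noise variables $\eta_j$ are independent. A specified, possibly empty, subvector $B$ of $Z$ is time invariant, that is, a function of $\xi$. Let $\mathcal C$ be the class of laws $P$ of such sequences.

We observe $n$ independent copies of $O=(N,W_1,\ldots,W_N)$. The number $N\ge1$ is independent of the sequence, and its law $\pi_n$ is called the *sampling plan*. The model is
$$Y=\mu(T,U)+\epsilon,\qquad E(\epsilon\mid T,Z)=0.\tag{2.2}$$
A dot denotes the derivative of a link in its second argument, and $\dot\mu$ alone means $\dot\mu(T,U)$. For a function $g$ of $l$ visits, $\langle g\rangle$ is its average over all ordered $l$-tuples of distinct visits of one subject.

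### 2.1. Estimation

We use two families of symmetric kernels, each a function of two subjects.

The first compares visits with nearly equal time and index, as in density weighting and pairwise differencing [Powell, Stock and Stoker (1989), Honoré and Powell (2005)]. Partition the plane into square *cells* of side $h$. Let $\kappa_\theta(W,W')=1/(2h^2)$ if $(T,U_\theta)$ and $(T',U'_\theta)$ lie in the same cell, and let it be zero otherwise. For functions $a=a(T,Z)$ and $y=y(W)$, define
$$H_\theta[a,y](O,O')=\frac1{NN'}\sum_{j,j'}\kappa_\theta(W_j,W'_{j'})\{a(W_j)-a(W'_{j'})\}\{y(W_j)-y(W'_{j'})\}.\tag{2.3}$$

The second family expresses the independence of the design. Take $1\le l\le m<\infty$, a bounded function $g(W_1,\ldots,W_l)$ and a bounded function $k(T_{l+1},\ldots,T_m)$, with $k=1$ if $l=m$. Put
$$D_1=1_{N=m}\langle gk\rangle,\quad D_2=1_{N\ge l},\quad D_3=1_{N=m}\langle k\rangle,\quad D_4=1_{N\ge l}\langle g\rangle.$$
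By (2.1), $ED_1\,ED_2=ED_3\,ED_4$. Hence the *design kernel*
$$\tfrac12\{D_1D_2'+D_1'D_2-D_3D_4'-D_3'D_4\},\tag{2.4}$$
where primes refer to $O'$, has mean exactly zero.

Enumerate the monomials in $(t,\tanh z)$ as $a_1,a_2,\ldots$, with $\tanh$ applied coordinatewise. Also enumerate the design kernels in which $g$ is a monomial in $(t_j,\tanh z_j,\tanh y_j)_{j\le l}$ and $k$ is a monomial.

### 2.2. Algorithm

Let $\lambda=\lceil\log n\rceil$. Split the subjects into two pilot groups, each of size $n_0=\lfloor n/\lambda\rfloor$, and a main group of size $n_1=n-2n_0$. In the pilot groups retain only $W_1$.

1. On the first group, let $G_0(\theta,a)$ be the U-statistic with kernel $H_\theta[a,Y]$. Let $\tilde\theta$ minimize $\max_{s\le\lambda}|G_0(\theta,a_s)|$ over an $n^{-1/2}$-net $\Theta_n$ of the parameter set $\Theta$, with $O(n^{q/2})$ points.

2. On the second group, regress $Y$ on $(T,U_{\tilde\theta})$ by least squares. Use a separate affine function on each square of a grid of side $b$, with central value and gradient bounded by $\lambda$. Call the fit $\tilde\mu$, and evaluate it below at $(T,U_{\tilde\theta})$.

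3. Stack the kernels $H_{\tilde\theta}[a_s,Y-\tilde\mu]$, $s\le\lambda$, and the first $\lambda$ design kernels into a vector $H$. Let $K$ be the $2\lambda\times q$ matrix with rows $H_{\tilde\theta}[a_s,\dot{\tilde\mu}X^T]$, followed by $\lambda$ zero rows. On the main group, let $G$ and $\hat J$ be the U-statistics with kernels $H$ and $K$. Put
$$\hat\psi_i=\frac2{n_1-1}\sum_{i'\ne i}H(O_i,O_{i'})-2G,\qquad \hat\Sigma=\frac1{n_1}\sum_i\hat\psi_i\hat\psi_i^T.$$

4. With $\hat\Omega=\hat\Sigma+\lambda^{-1}I$ and $\hat A=(\hat J^T\hat\Omega^{-1}\hat J)^{-1}\hat J^T\hat\Omega^{-1}$, set
$$\hat\theta=\tilde\theta+\hat AG,\qquad \hat V=\hat A\hat\Sigma\hat A^T.$$
Take $\hat A=0$ if the inverse does not exist.

The last step is a generalized method of moments update with a growing number of moments; compare Newey (1993).

### 2.3. Bandwidth selection

Take $h$ and $b$ to be powers of two with
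$$h\asymp n^{-1/2}e^{\sqrt{\log n}},\qquad b\asymp n^{-1/10},$$
and anchor both grids at the origin, so that they are nested. These choices depend neither on the smoothness of $\mu$ nor on the sampling plan.

## 3. Asymptotic results

Assume that $\pi_n\to\pi$ weakly on the compact space $\{1,2,\ldots,\infty\}$. Every sequence of plans has such a subsequence, so there is no restriction on the growth or the moments of $N$. Dense sampling corresponds to $\pi(\infty)=1$. For $N=\infty$, set $\langle g\rangle=E(g\mid\xi)$, the limit of the finite averages.

The bound is defined under $(P,\pi)$. Let
$$\mathcal A=\{a(T,Z)\in L^2:E(a\mid T,U)=0\}.$$
Let $\mathcal Z$ be the closed linear span in $L^2$ of the variables
$$\pi(N\ge l)\,1_{N=m}\langle gk\rangle-\pi(m)\,E(k)\,1_{N\ge l}\langle g\rangle,\tag{3.1}$$
where $l,m,g,k$ are as in Section 2.1 and $E(g\mid T_1,\ldots,T_l)=0$. Define
$$V=\inf\big\{\operatorname{Var}(\langle a\epsilon\rangle+\zeta):\ a\in\mathcal A^q,\ E(a\dot\mu X^T)=I,\ \zeta\in\mathcal Z^q\big\}.\tag{3.2}$$

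This infimum exists in the positive semidefinite order $\preceq$. Indeed, put
$$\Gamma=E\{\dot\mu^2\operatorname{Var}(X\mid T,U)\},\qquad a_0=\Gamma^{-1}\dot\mu\{X-E(X\mid T,U)\}.$$
Let $\mathcal N$ be the closed span of $\mathcal Z$ and of the variables $\langle a\epsilon\rangle$ with $a\in\mathcal A$ and $E(a\dot\mu X)=0$. Let $\phi^*$ be the coordinatewise residual of $\langle a_0\epsilon\rangle$ after projection on $\mathcal N$. Then $V=\operatorname{Var}(\phi^*)$.

For $a\in\mathcal A$ we have $\langle a\epsilon\rangle-E(a\dot\mu X^T)\langle a_0\epsilon\rangle\in\mathcal N$. Hence $E(\phi^*\langle a\epsilon\rangle)=VE(a\dot\mu X)$. Since $\phi^*$ is symmetric in the visits, there is a square-integrable $\chi$ such that, at any one visit,
$$E(\phi^*\epsilon\mid T,Z)=\dot\mu\,VX+\chi(T,U).\tag{3.3}$$

Let $\mathcal U_n(\delta)$ be the set of $(P',\theta',\mu',\pi')$ with
$$\int(1+Y_1^2)\,d|P'-P|+|\theta'-\theta_0|+\|\mu'-\mu\|_{C^1}+\|\pi'-\pi_n\|_{TV}\le\delta$$
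that satisfy A.1 and A.3 of Appendix A with constant $2M$, and A.2 with constant $M+\log n$.

**Theorem 3.1.** *Assume A.1–A.4. Let the data follow $(P,\pi_n)$, or more generally any member of $\mathcal U_n(\delta_n)$ with $\delta_n\to0$. Denote the true index by $\theta_n$. There are matrices $V_n$, depending only on the pilot groups, such that the conditional law of $\sqrt n(\hat\theta-\theta_n)$ given those groups is within Prokhorov distance $o_p(1)$ of $N(0,V_n)$. Moreover,*
$$\hat V-V_n=o_p(1),\qquad V_n\preceq V+o_p(1)I.$$

No estimator can do better throughout a neighborhood of $P$.

**Theorem 3.2.** *Assume A.1–A.4. Let $c\in\mathbb R^q$, and let $\ell$ be bounded, continuous, even and nondecreasing on $[0,\infty)$. Put*
$$\mathcal R_{n,\delta}(\check\theta)=\sup_{\mathcal U_n(\delta)}E'\ell\{\sqrt n\,c^T(\check\theta-\theta')\}.$$
*Then, with the infimum over all estimators,*
$$\lim_{\delta\downarrow0}\liminf_{n}\inf_{\check\theta}\mathcal R_{n,\delta}(\check\theta)=\lim_{\delta\downarrow0}\limsup_n\mathcal R_{n,\delta}(\hat\theta)=E\ell\{N(0,c^TVc)\}.$$

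The inequality in Theorem 3.1 allows $\hat\theta$ to beat $V$ at exceptional laws. The next result excludes this in the usual settings.

**Theorem 3.3.** *Assume A.1–A.4, let the data follow $(P,\pi_n)$, and suppose that one of the following holds:*

*(a) $\chi$ has a Hölder continuous version, and either $\pi_n\equiv\pi$ or $\pi(\infty)=1$;*

*(b) $\pi_n\equiv\pi$, $EN<\infty$, and the measurement error variance $E\{\operatorname{Var}(Y\mid\xi,T,Z)\mid T,Z\}$ is bounded away from zero.*

*Then $\sqrt n(\hat\theta-\theta_0)\to N(0,V)$ in distribution, and $\hat V\to V$ in probability.*

The corresponding statements for the unit vector $\beta$ follow by the delta method.

To compare with earlier estimators, let $\pi(\infty)=0$ and consider an influence function $\sum_{j\le N}w_j\epsilon_j$. Here $w_j$ may depend on $N$, on $(T_j,Z_j)$ and symmetrically on the other times, and $Nw_1\in L^2$. Approximate $Nw_1$ by sums of products and apply (3.1) with $l=1$. This gives
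$$\sum_jw_j\epsilon_j=\langle a\epsilon\rangle+\zeta,\qquad a=E(Nw_1\mid T_1,Z_1),\quad\zeta\in\mathcal Z^q.$$
The constraints on $a$ in (3.2) say that the influence function is unbiased to first order under changes of $\mu$ and $\theta$. Thus $V$ is at most the covariance of every such procedure.

For time-invariant covariates this class includes GLS with the true covariance. It also includes the working-independence influence function $(EN)^{-1}\sum_ja_0(W_j)\epsilon_j$, which corresponds to the method of Jiang and Wang (2011). In this comparison we read their matrix $G$ as conditional on time and index, and their between-visit factor as $E\{N(N-1)\}/(EN)^2$.

## 4. Examples

In both examples $Z$ is time invariant and independent of the errors, and $\bar X=X-E(X\mid U)$.

### 4.1. Example I: Two visits per subject

Let $N=2$, let $T$ be uniform, let $Z$ be uniform on a cube, and let $\mu(t,u)=u$ on the relevant range. Take
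$$\epsilon_j=\omega\varphi(T_j)+e_j.$$
Here $\omega$ is a random sign, and the $e_j$ are independent of it, i.i.d. and symmetric, with $|e_j|<1$ and variance $\sigma^2>0$. For some $\varpi\le1/2$, let $\varphi=1$ on $[0,1-\varpi]$ and $\varphi=-(1-\varpi)/\varpi$ elsewhere, so that $E\varphi(T)=0$.

One visit reveals $\omega=\operatorname{sign}\{\epsilon\varphi(T)\}$. In (3.1), take $l=1$, $m=2$, $g=a_0\omega$ and $k=\varphi$. Subtracting the resulting variable from $\langle a_0\epsilon\rangle$ leaves $a_0(e_1+e_2)/2$. Hence
$$V\preceq\tfrac12\sigma^2\,\Gamma^{-1}.$$

Let $\Xi$ be the covariance matrix of the two errors given the times. By the Cauchy–Schwarz inequality, the smallest covariance among influence functions linear in the errors is that of oracle GLS, namely $\{E(\mathbf 1^T\Xi^{-1}\mathbf 1)\}^{-1}\Gamma^{-1}$. We have $\mathbf 1^T\Xi^{-1}\mathbf 1\le1$ when $\varphi(T_1)=\varphi(T_2)$. Otherwise, an event of probability at most $2\varpi$, it is at most $2/\sigma^2$. Therefore
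$$V_{\rm GLS}\succeq\frac{2}{\sigma^2+4\varpi}\,V.$$
The factor is $40$ for $\sigma^2=\varpi=0.01$, and it is unbounded over the example.

### 4.2. Example II: Dense sampling

Let $\pi(\infty)=1$, and let the errors have finitely many principal components $\varphi_1,\ldots,\varphi_r$, plus independent measurement error. Let $v(\cdot,u)$ be the part of $\dot\mu(\cdot,u)$ orthogonal to the $\varphi_i$ under the law of $T$.

The function $a=v(T,U)\bar X$ belongs to $\mathcal A^q$ and satisfies $\langle a\epsilon\rangle=0$. Also,
$$E(a\dot\mu X^T)=E\{v(T,U)^2\bar X\bar X^T\}.$$
If this matrix is nonsingular, then $V=0$. Thus $\hat\theta-\theta_0=o_p(n^{-1/2})$, however slowly the number of visits grows. The working-independence covariance is in general nonzero here.

## 5. Discussion and conclusions

Theorems 3.1 and 3.2 settle first-order efficiency at the $\sqrt n$-scale in model (2.1)–(2.2), for every sampling plan. The bound is local asymptotic minimax over total variation neighborhoods in a model that imposes no regularity on sample paths. A smaller model with known path regularity could have a smaller bound.

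When $V$ is singular, we do not determine the exact rate at a fixed law. The end of Appendix C shows that no rate faster than $n^{-1/2}$ holds uniformly over any $\mathcal U_n(\delta)$. Links that are merely Lipschitz are not covered. Finally, the algorithm uses a grid search and asymptotic tuning choices, and we make no claim about its finite-sample performance.

## Appendix A: Assumptions

The constants $M<\infty$ and $\alpha\in(0,1]$ are not known to the estimator.

**A.1.** $|Z|\le M$. The density of $T$, and the conditional density of $Z^\circ$ given $(T,X)$, exist and are bounded by $M$.

**A.2.** $E(|Y|^{2+\alpha}\mid T,Z)\le M$.

**A.3.** $P\in\mathcal C$ satisfies (2.2), with $\theta_0$ interior to a known compact set $\Theta$. On $[0,1]\times\mathbb R$, the link, its gradient and the $\alpha$-Hölder constant of its gradient are bounded by $M$.

**A.4.** $\Gamma$ is nonsingular. For no $\theta\in\Theta\setminus\{\theta_0\}$ is $\mu(T,U)$ almost surely a function of $(T,U_\theta)$.

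Assumption A.4 is an identifiability condition. The covariates $X$ may be discrete, and no density needs to be continuous or bounded below.

In Appendices B and D, $(P_n,\theta_n,\mu_n)$ generates the data and $E_n$ is the corresponding expectation. We write $\bar Y_n=\mu_n(T,U_{\theta_n})$ and $\epsilon_n=Y-\bar Y_n$. The letter $C$ denotes a constant that may change from line to line.

A quantity is *negligible* if it is $O_p(\lambda^{-r})$ for every $r$. Thus $(nh^2)^{-1/2}$ and $\sqrt n\,h\,n^{-\gamma}$, for $\gamma>0$, are negligible. Multiplication by $\lambda^C$ preserves negligibility.

## Appendix B: Proofs of Theorems 3.1 and 3.3

**Proof of Theorem 3.1.** Condition on the pilot groups. By Lemmas D.2 and D.3, we may treat $\tilde\theta$ and $\tilde\mu$ as deterministic sequences satisfying
$$|\tilde\theta-\theta_n|\le\lambda h,\qquad E_n|\nabla\tilde\mu-\nabla\mu_n|(T,U_{\tilde\theta})\le n^{-\gamma},\qquad\gamma=\alpha/50.\tag{B.1}$$
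In the notation of Lemma D.1, put $a_{s,n}=(a_s)^\sharp_{\tilde\theta,n}$. Define
$$J_n=E_nK,\qquad\psi_n(O)=2\{E_n(H\mid O)-E_nH\},\qquad\Sigma_n=\operatorname{Var}_n\psi_n.$$

*Step 1: The mean.* The $s$th coordinate of $E_nH$, for $s\le\lambda$, is $E_n\{a_{s,n}(\bar Y_n-\tilde\mu)\}$. The $s$th row of $J_n$ is $E_n(a_{s,n}\dot{\tilde\mu}X^T)$. Taylor expansion gives
$$\bar Y_n-\tilde\mu=(\mu_n-\tilde\mu)(T,U_{\tilde\theta})+\dot\mu_n(T,U_{\tilde\theta})X^T(\theta_n-\tilde\theta)+O\{(\lambda h)^{1+\alpha}\}.$$
Since $a_{s,n}$ has mean zero on each cell, we may subtract from the first term its value at the center of the cell. What remains is at most $Ch\{|\nabla\mu_n-\nabla\tilde\mu|(T,U_{\tilde\theta})+h^\alpha\}$. The design kernels have mean zero. Hence (B.1) gives
$$E_nH=J_n(\theta_n-\tilde\theta)+O(\lambda^Chn^{-\gamma}).\tag{B.2}$$

*Step 2: The fluctuations.* Within a cell, both $\bar Y_n$ and $\tilde\mu$ vary by $O(\lambda h)$. Integrating out the second subject in (2.3) therefore gives, uniformly in $s\le\lambda$,
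$$\psi_{n,s}=\langle a_{s,n}\epsilon_n\rangle+O(\lambda h).\tag{B.3}$$
A design coordinate of $\psi_n$ is
$$d_2D_1+d_1D_2-d_4D_3-d_3D_4,\qquad d_i=E_nD_i.\tag{B.4}$$
In particular, $E_n|\psi_n|^{2+\alpha}\le\lambda^C$.

Each cell has probability at most $Ch^2$. Jensen's inequality applied to the average in (2.3) gives
$$E_n|H|^2+E_n|K|^2\le\lambda^Ch^{-2},$$
whatever the plan and the within-subject dependence. Also $|E_n(K\mid O)|\le\lambda^C$.

The degenerate part of a U-statistic with kernel $H$ has variance $O(n^{-2}E_n|H|^2)$. Consequently,
$$G-E_nH=\bar\psi_n+O_p\{\lambda^C/(nh)\},\qquad\hat J-J_n=O_p(\lambda^Cn^{-1/2}),$$
where $\bar\psi_n=n_1^{-1}\sum_i\psi_n(O_i)$. Together with (B.1) and (B.2), this shows that
$$\sqrt n\{G-\hat J(\theta_n-\tilde\theta)-\bar\psi_n\}\quad\text{is negligible.}\tag{B.5}$$

Conditioning on $O_i$ gives $E_n|\hat\psi_i-\psi_n(O_i)|^2\le\lambda^C/(nh^2)$. The inequality of von Bahr and Esseen (1965), with exponent $1+\alpha/2$, gives
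$$n_1^{-1}\sum_i\psi_n(O_i)\psi_n(O_i)^T-\Sigma_n=O_p(\lambda^Cn^{-\alpha/(2+\alpha)}).$$
Thus $\hat\Sigma-\Sigma_n$ is negligible.

*Step 3: The variance.* Define limiting coordinates $\psi$ under $(P,\pi)$ by $\langle(a_s)^\sharp_{\theta_0}\epsilon\rangle$ and by (B.4). Let $\Sigma$ be their covariance array. Let $J$ have rows $E\{(a_s)^\sharp_{\theta_0}\dot\mu X^T\}$ for the first family and zero rows for the second.

Each fixed entry of $J_n$ converges to that of $J$, by Lemma D.1 and (B.1). The same holds for $\Sigma_n$ and $\Sigma$, for three reasons:

- Products of two coordinates are bounded by $C(1+\langle Y^2\rangle)$, so replacing $P_n$ by $P$ costs $O(\delta_n)$.
- We have $a_{s,n}\epsilon_n\to(a_s)^\sharp_{\theta_0}\epsilon$ in $L^2(P)$. By Jensen's inequality, the same holds for the subject averages, uniformly in $N$.
- For fixed $g$, the reverse martingale theorem gives $\langle g\rangle\to E(g\mid\xi)$ in $L^2$ as $N\to\infty$. The conditional second moments given $N$ are therefore continuous on $\{1,\ldots,\infty\}$, and we may pass from $\pi_n$ to $\pi$.

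Expression (B.4) is bilinear and $L^2$-continuous in $(g,k)$, and the monomials span dense subspaces. For conditionally centered $g$, it reduces to (3.1). The closed span of the design coordinates therefore contains $\mathcal Z$.

By this and Lemma D.1(iii), for each $\eta>0$ there is a matrix $A$ with finitely many nonzero columns such that
$$AJ=I,\qquad A\Sigma A^T\preceq V+\eta I.$$
To obtain it, approximate a nearly optimal pair in (3.2) and then normalize its Jacobian.

Put $\Omega_n=\Sigma_n+\lambda^{-1}I$ and $A_n=(J_n^T\Omega_n^{-1}J_n)^{-1}J_n^T\Omega_n^{-1}$. Since $AJ_n\to I$, this is well defined for large $n$. The Gauss–Markov inequality, with competitor $(AJ_n)^{-1}A$, gives
$$V_n:=A_n\Sigma_nA_n^T\preceq A_n\Omega_nA_n^T=(J_n^T\Omega_n^{-1}J_n)^{-1}\preceq V+2\eta I\tag{B.6}$$
for large $n$. As $\eta$ is arbitrary, $V_n\preceq V+o(1)I$.

*Step 4: Conclusion.* By (B.6), $\|A_n\|^2\le C\lambda$. All matrices and inverses in the formula for $A_n$ have norm at most $\lambda^C$. Hence $\hat A-A_n$ and $\hat V-V_n$ are negligible. Since $\hat A\hat J=I$ with probability tending to one, (B.5) yields
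$$\sqrt n(\hat\theta-\theta_n)=\sqrt n\,A_n\bar\psi_n+o_p(1).$$
We have $E_n|A_n\psi_n|^{2+\alpha}\le\lambda^C$ and $n_1/n\to1$. Lyapunov's theorem, applied along subsequences on which $V_n$ converges, completes the proof. ∎

**Proof of Theorem 3.3.** Continue to condition as above. By (B.3), $A_n\psi_n$ differs by $o(1)$ in $L^2$ from
$$\phi_n=\langle\bar a_n\epsilon\rangle+\zeta_n.$$
Here $\zeta_n$ is a combination of the variables (B.4). The function $\bar a_n$ is bounded by $\lambda^C$ and has mean zero on each cell. From $A_nJ_n=I$ and (B.1), $E(\bar a_n\dot\mu X^T)\to I$.

We first check that $E(\zeta_n\phi^{*T})=0$. If $\pi_n\equiv\pi$, then (B.4) is an element of $\mathcal Z$ plus a function of $N$ and the times. Both are orthogonal to $\phi^*$, because $\phi^*$ has mean zero given $N$ and the times. If $\pi(\infty)=1$, then $\phi^*$ is a function of $\xi$, and (B.4) has mean zero given $\xi$.

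It follows from (3.3) that
$$E(\phi_n\phi^{*T})=V+E(\bar a_n\chi^T)+o(1).$$
If $E(\bar a_n\chi^T)\to0$, then $E|\phi_n-\phi^*|^2=\operatorname{tr}(V_n-V)+o(1)$. By (B.6) this tends to zero, which proves the theorem.

Under (a), $\chi(T,U)$ varies within a cell by at most a constant times a positive power of $\lambda h$. Hence $E(\bar a_n\chi^T)\to0$.

Under (b), it suffices to show that $\|\bar a_n\|_2$ is bounded, since $\chi$ can be approximated in $L^2$ by Lipschitz functions. Let $a$ be a coordinate of $\bar a_n$, and put
$$e_j=Y_j-E(Y_j\mid\xi,T_j,Z_j),\qquad D=\sum_{j\le N}a(W_j)e_j.$$
Conditional independence of the visits gives $ED^2\le C\,E(N)\|a\|_2^2$ and $E(\langle a\epsilon\rangle D)=E(a^2e^2)$.

It also gives $E(D_2D)=E(D_3D)=0$, $E(D_1D)=d_3x$ and $E(D_4D)=d_2x$, where $x=E\{g\sum_{j\le l}a(W_j)e_j\}$. So $D$ is orthogonal to (B.4). The Cauchy–Schwarz inequality now gives
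$$\|a\|_2^2\le CE(a^2e^2)\le C\|\phi_n\|_2\|a\|_2.$$
Since $\|\phi_n\|_2$ is bounded, so is $\|a\|_2$. ∎

## Appendix C: Proof of Theorem 3.2

The upper bound follows from Theorem 3.1 by choosing nearly worst members of $\mathcal U_n(\delta_n)$ along a diagonal subsequence.

For the lower bound, put $S=c^T\phi^*$ and $\sigma^2=ES^2=c^TVc$. We may assume $\sigma>0$. The difficulty is that tilting the observed law by $S$ need not preserve either (2.1) or (2.2). We construct a nearby submodel that preserves both.

Fix a small $\delta>0$. Constants $C$ do not depend on $\delta$. A superscript $[l]$ denotes the marginal of the first $l$ visits.

*Step 1: Consistency of the marginals.* Let $S_m$ be $S$ on the event $N=m$, and put $\bar S_l=E(S\mid N\ge l,W_1,\ldots,W_l)$. The variable $S$ is symmetric in the visits and has mean zero given $N$ and the times. These properties hold for the variables that generate it and pass to $L^2$-limits.

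Orthogonality to (3.1) gives $E(S_mgk)=E(k)E(\bar S_lg)$ for finite $m$ with $\pi(m)>0$ and conditionally centered $g$. If $g$ depends only on the times, both sides vanish. Therefore
$$E(S_m\mid W_1,\ldots,W_l,T_{l+1},\ldots,T_m)=\bar S_l,\qquad1\le l\le m.\tag{C.1}$$

*Step 2: Approximation within $\mathcal C$.* We construct plans $\pi_n'$, a law $P^\circ\in\mathcal C$ with $P^{\circ[1]}=P^{[1]}$, and a signed measure
$$\nu'=\sum_{i=1}^Lx_iQ_i,\qquad\sum_ix_i=0.$$
The laws $Q_i\in\mathcal C$ will have the same time distribution as $P$ and satisfy $Q_i^{[1]}\le4P^{[1]}$. We require $\|\pi_n'-\pi_n\|_{TV}\le C\delta$ for large $n$, and
$$\limsup_n\sum_l\pi_n'(l)E\bar S_l^2\le\sigma^2,\qquad\Big\|\frac{d(\nu'^{[l]}-\bar S_lP^{[l]})}{dP^{\circ[l]}}\Big\|_{L^2(P^{\circ[l]})}\le\delta.\tag{C.2}$$
The second inequality is required for $l=1$ and for every $l$ allowed by the plans $\pi'_n$.

Suppose first that $\pi(\infty)>0$. Then $S_\infty$ is a function of $\xi$. The function $\bar S_l$ is a weighted average of $E(S_m\mid W_1,\ldots,W_l)$ over $l\le m\le\infty$, and by (C.1) all the finite terms equal $\bar S_l$. Hence $\bar S_l=E(S_\infty\mid W_1,\ldots,W_l)$.

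Take $\pi_n'=\pi_n$, $P^\circ=P$ and $\nu'=s(\xi)P$, where $s$ is bounded and centered and $\|s-S_\infty\|_2\le\delta$. This is a multiple of the difference of the two laws $(1\pm s/\|s\|_\infty)P$ (take $s\ne0$). Martingale convergence and Jensen's inequality give (C.2).

Now suppose that $\pi(\infty)=0$. Choose $m$ with $\pi(m)>0$ and $\pi(N>m)<\delta$, taking $m\ge2$ unless $\pi(1)=1$. Let $\pi_n'$ be the law of $\min(N,m)$. Jensen's inequality gives the first part of (C.2).

For a measurable function $0\le r(W)\le1$, define $P^r$ as follows. Independently for each $j$, keep $W_j$ with probability $r(W_j)$. Otherwise replace it by a fresh draw from the one-visit law given $(T_j,B)$. Let $P^\circ=P^r$ for $r\equiv1/2$.

Consider the laws $\rho(B)P^r$, where $\rho\le2$ is a probability density with respect to the law of $B$. They belong to $\mathcal C$, and their one-visit marginals are at most $4P^{[1]}$. Their $m$-visit marginals have bounded symmetric densities with respect to $P^{\circ[m]}$. We claim that the density of $S_mP^{[m]}$ lies in the closed span of these densities in $L^2(P^{\circ[m]})$.

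Let $\phi\in L^2(P^{\circ[m]})$ be symmetric and integrate to zero under all these laws. We must show that $E(S_m\phi)=0$.

Let $\mathsf E_j$ average over a fresh replacement of visit $j$. For $\mathcal I\subset\{1,\ldots,m\}$, define the Hoeffding component
$$\phi_{\mathcal I}=\prod_{j\in\mathcal I}(1-\mathsf E_j)\prod_{j\notin\mathcal I}\mathsf E_j\,\phi.$$
These components sum to $\phi$. They lie in $L^2(P^{[m]})$, because each replacement pattern has weight $2^{-m}$ in $P^{\circ[m]}$. The component $\phi_{\mathcal I}$ depends only on $B$, the times, and the visits in $\mathcal I$. Let $\bar\phi_l$ be $\phi_{\{1,\ldots,l\}}$ averaged over $T_{l+1},\ldots,T_m$.

Random replacement acts on visit $j$ by the operator $\mathsf E_j+r(W_j)(1-\mathsf E_j)$. Thus
$$0=\sum_{l=0}^m\binom ml E\Big\{\rho(B)\,\bar\phi_l\prod_{j\le l}r(W_j)\Big\}.$$
Replacing $r$ by $xr$, $0\le x\le1$, shows that every summand vanishes.

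For $l\ge1$, take $\rho=1$ and $r=\sum_{j\le l}x_jr_j$ with small $x_j\ge0$, and extract the coefficient of $x_1\cdots x_l$. By symmetry, $E\{\bar\phi_l\prod_jr_j(W_j)\}=0$ for all $r_1,\ldots,r_l$ with values in $[0,1]$. Hence $\bar\phi_l=0$ almost surely. Varying $\rho$ gives $\bar\phi_0=0$ as well.

For $|\mathcal I|=l\ge1$, (C.1) gives $E(S_m\phi_{\mathcal I})=E(\bar S_l\bar\phi_l)=0$.

For $\mathcal I=\emptyset$, it suffices to show that $E(S_m\mid B,T_1,\ldots,T_m)$ depends only on $B$. If $m\ge2$, then (C.1) and symmetry show that it is a function of $(B,T_1)$ and also of $(B,T_2)$. Independence then gives the assertion. If $\pi(1)=1$, then $\mathcal Z=\{0\}$ and $E(S\mid T,Z)=0$. This proves the claim.

Choose a finite combination of the laws $\rho P^r$ that approximates $S_mP^{[m]}$ sufficiently well. Subtract a small multiple of $P$ to make its total mass zero, and call the result $\nu'$. Marginalization is an $L^2$-contraction, so (C.2) follows.

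*Step 3: Restoring the regression structure.* Choose a smooth, compactly supported $\chi_\delta$ with $\|\chi_\delta-c^T\chi\|_2\le\delta$. Put
$$\Lambda=\dot\mu X^TVc+\chi_\delta(T,U),\qquad\Lambda'=E\Big(\epsilon\,\frac{d\nu'^{[1]}}{dP^{[1]}}\,\Big|\,T,Z\Big).$$
Both functions are bounded. By (3.3), (C.2) and A.2, $\|\Lambda-\Lambda'\|_2\le C\delta$.

For a law $Q$, let $Q^\dagger$ be its image under the reflection $Y_j\mapsto2\mu(T_j,U_j)-Y_j$ of all responses. Let $P^+$ be the image of $P$ under adding $v(T_j,Z_j)/\delta$ to every response, where $v$ is chosen below. Set
$$Q=\frac13\Big(P^\circ+\frac1L\sum_iQ_i+P^+\Big),\qquad\bar P=(1-\delta)P+\frac\delta2(Q+Q^\dagger).$$
By reflection, $\bar P$ satisfies (2.2) with the original link and index.

The density $p_0$ of $(T,Z)$ under $\bar P$, relative to $P$, does not depend on $v$ and satisfies $|p_0-1|\le\delta$. Choose
$$v=p_0\Lambda-\Lambda',\qquad\nu=\nu'+\frac\delta2(P^+-P^{+\dagger}).$$
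Then $v$ is bounded and $\|v\|_2\le C\delta$. Consequently $\int(1+Y_1^2)\,d|\bar P-P|\le C\delta$.

For small $|\tau|$, the law $\bar P+\tau\nu$ is a mixture of members of $\mathcal C$ with a common time distribution, and so belongs to $\mathcal C$. Under this law, the conditional mean of $\epsilon$ given $(T,Z)$ is
$$\frac{\tau(\Lambda'+v)}{p_0+O(\tau)}=\tau\Lambda+O(\tau^2).$$
Put $\theta_\tau=\theta_0+\tau Vc$ and $\mu_\tau=\mu+\tau\chi_\delta$. The difference $R_\tau(T,Z)$ between $\mu_\tau(T,U_{\theta_\tau})$ and the conditional mean of $Y$ is therefore uniformly $O(|\tau|^{1+\alpha})$, for fixed $\delta$.

Let $\tau=x/\sqrt n$ with $x$ fixed, and let $\varepsilon_n=1/(n\log n)$. With probability $\varepsilon_n$, independently for each subject, add $R_\tau(T_j,Z_j)/\varepsilon_n$ to all its responses. The new law satisfies (2.2) exactly, with parameters $(\theta_\tau,\mu_\tau)$.

This changes the law of the whole sample by at most $n\varepsilon_n\to0$ in total variation. The added term has conditional $(2+\alpha)$th moment
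$$O\big(\varepsilon_n^{-1-\alpha}n^{-(1+\alpha)(2+\alpha)/2}\big)=o(1).$$
For small $\delta$ and large $n$, the new law with plan $\pi'_n$ therefore lies in $\mathcal U_n(C\delta)$.

*Step 4: The information.* Under plan $\pi_n'$, the observed likelihood ratio of $\bar P+\tau\nu$ to $\bar P$ is $1+\tau s_n$. The function $s_n$ is centered and is bounded uniformly in $n$.

The law $\bar P$ dominates each of $(1-\delta)P$, $(\delta/6)P^\circ$ and $(\delta/6)(P^++P^{+\dagger})$. Thus (C.2) and the triangle inequality give
$$\limsup_n\|s_n\|_2\le\frac{\sigma}{\sqrt{1-\delta}}+\sqrt{6\delta}+\sqrt{3\delta}\le\sigma+C\sqrt\delta.$$
Along any subsequence on which $\|s_n\|_2^2\to I_\delta$, the log likelihood ratio at $\tau=x/\sqrt n$ equals $x\Delta_n-x^2I_\delta/2+o_p(1)$, where $\Delta_n\to N(0,I_\delta)$. The target is $\sqrt n\,c^T(\theta_\tau-\theta_0)=x\sigma^2$.

The local asymptotic minimax theorem [van der Vaart and Wellner (1996), Theorem 3.11.5] states the following for such a family. The supremum, over finite sets of values of $x$, of the lower limit of the maximal risk is at least $E\ell\{N(0,\sigma^4/I_\delta)\}$. If $I_\delta=0$, we may first supply independent Gaussian observations carrying a little information, which cannot increase the minimax risk. Hence
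$$\liminf_n\inf_{\check\theta}\mathcal R_{n,C\delta}(\check\theta)\ge E\ell\Big\{N\Big(0,\frac{\sigma^4}{(\sigma+C\sqrt\delta)^2}\Big)\Big\}.$$
Letting $\delta\downarrow0$ completes the proof. ∎

*The rate on a fixed neighborhood.* Whatever $V$ is, let $P^+$ add $\dot\mu X^Tc$ to the responses. Take
$$\bar P=(1-\delta)P+\tfrac\delta2(P^++P^{+\dagger}),\qquad\nu=\tfrac12(P^+-P^{+\dagger}),\qquad\theta_\tau=\theta_0+\tau c,\qquad\mu_\tau=\mu.$$
The final correction in Step 3 applies unchanged, and the information is at most $1/\delta$. The minimax risk over $\mathcal U_n(C\delta)$ is thus asymptotically at least $E\ell\{N(0,\delta|c|^4)\}$. This proves the claim about uniform rates in Section 5.

## Appendix D: Auxiliary results

The assumptions of Theorem 3.1 are in force. Let $f_\theta$ be the density of $(T,U_\theta)$ under $P$. For bounded $a(T,Z)$, define
$$a^\sharp_\theta=f_\theta(T,U_\theta)\{a-E(a\mid T,U_\theta)\},$$
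$$a^\sharp_{\theta,n}(W)=2\int\kappa_\theta(W,W')\{a(W)-a(W')\}\,dP_n^{[1]}(W').$$

**Lemma D.1.**

*(i) We have $|a^\sharp_{\theta,n}|\le C\|a\|_\infty$. This function has $P_n$-mean zero on each cell, and $E_nH_\theta[a,y]=E_n(a^\sharp_{\theta,n}y)$.*

*(ii) If $\theta_n'\to\theta$, then $a^\sharp_{\theta_n',n}\to a^\sharp_\theta$ in $L^2(P)$.*

*(iii) The functions $(a_s)^\sharp_{\theta_0}$ span a dense subspace of $\mathcal A$.*

**Proof.** Part (i) follows from A.1 and the symmetry of $\kappa_\theta$.

For (ii), let $F_{a,\theta}$ be the Lebesgue density of the measure $E\{a;(T,U_\theta)\in\cdot\}$. Then $a^\sharp_\theta=aF_{1,\theta}(T,U_\theta)-F_{a,\theta}(T,U_\theta)$. The function $a^\sharp_{\theta,n}$ has the same form, with the densities computed under $P_n$ and averaged over cells.

Conditioning on $(T,X)$ and using continuity of translations in $L^1$ shows that $\theta\mapsto F_{a,\theta}$ is $L^1$-continuous. Replacing $P$ by $P_n$ changes these densities by $O(\delta_n)$ in $L^1$. Cell averaging is an $L^1$-contraction that converges strongly to the identity. The averaged densities therefore converge in $L^1$.

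Since $f_\theta\le M^2$, evaluation at $(T,U_\theta)$ is bounded from $L^1$ to $L^1(P)$, uniformly in $\theta$. It is strongly continuous in $\theta$, by approximation with continuous functions. This gives convergence in $L^1(P)$, and boundedness gives convergence in $L^2(P)$.

For (iii), the map $a\mapsto a^\sharp_{\theta_0}$ is the orthogonal projection on $\mathcal A$ followed by multiplication by $f_{\theta_0}(T,U)$. This multiplier is bounded and almost surely positive, so it has dense range in $\mathcal A$. The monomials span a dense subspace of $L^2$. ∎

**Lemma D.2.** *With probability tending to one, $|\tilde\theta-\theta_n|\le\lambda h$.*

**Proof.** Put $\Psi_n(\theta,s)=E_nG_0(\theta,a_s)=E_n\{(a_s)^\sharp_{\theta,n}\bar Y_n\}$ and $\Delta_\theta=h+|\theta-\theta_n|$. Within a cell, $\bar Y_n$ varies by at most $C\Delta_\theta$. Hence $|\Psi_n(\theta,s)|\le C\Delta_\theta$.

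We first show that
$$\max_{\theta\in\Theta_n,\ s\le\lambda}|G_0(\theta,a_s)-\Psi_n(\theta,s)|/\Delta_\theta=o_p(1).\tag{D.1}$$
Split $Y=\bar Y_n+\epsilon_n$. The kernel of the first part is bounded by $C\Delta_\theta h^{-2}$ and has variance at most $C\Delta_\theta^2h^{-2}$. By Bernstein's inequality for U-statistics [Hoeffding (1963), Section 5], its deviation is at most
$$C\Delta_\theta\{\lambda(n_0h^2)^{-1/2}+\lambda^2(n_0h^2)^{-1}\},$$
except with probability $2e^{-\lambda^2}$. A union bound handles the maximum.

The second part has the form $n_0^{-1}\sum_iw_i(\theta,s)\epsilon_{n,i}$, where the weights depend only on the times and covariates. Since $n_0h^2\gg\log n$, with probability tending to one every cell contains at most $Cn_0h^2$ observations, for all $\theta\in\Theta_n$. On this event, $|w_i|\le C$.

Nemirovski's inequality [Dümbgen et al. (2010)] states that independent centered vectors $x_i\in\mathbb R^d$ satisfy $E\|\sum_ix_i\|_\infty^2\le C\log(2d)\sum_iE\|x_i\|_\infty^2$. Applied conditionally, it bounds the second part uniformly by $O_p(\lambda^Cn^{-1/2})=o_p(h)$. This proves (D.1).

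Next we show that there is $c_0>0$ such that, for large $n$,
$$\max_{s\le\lambda}|\Psi_n(\theta,s)|\ge c_0|\theta-\theta_n|\quad\text{whenever }\theta\in\Theta,\ |\theta-\theta_n|\ge\lambda h.\tag{D.2}$$
Otherwise, along a subsequence there are such points $\theta_n'\to\theta$ for which the ratio of the maximum to $|\theta_n'-\theta_n|$ tends to zero. We may assume that $(\theta_n-\theta_n')/|\theta_n-\theta_n'|\to v$.

If $\theta\ne\theta_0$, Lemma D.1(ii) gives
$$E\big[a_sf_\theta(T,U_\theta)\{\mu(T,U)-E(\mu(T,U)\mid T,U_\theta)\}\big]=0\quad\text{for all }s.$$
This contradicts A.4.

If $\theta=\theta_0$, expand
$$\bar Y_n=\mu_n(T,U_{\theta_n'})+\dot\mu_n(T,U_{\theta_n'})X^T(\theta_n-\theta_n')+o(|\theta_n-\theta_n'|).$$
The first term contributes $O(h)$ to $\Psi_n$. Dividing by $|\theta_n-\theta_n'|$ gives $E\{(a_s)^\sharp_{\theta_0}\dot\mu X^T\}v=0$ for all $s$. By Lemma D.1(iii), $v=E(a_0\dot\mu X^T)v=0$, contradicting $|v|=1$. Thus (D.2) holds.

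At the net point nearest $\theta_n$, the criterion is $O_p(h)$. By (D.1) and (D.2), with probability tending to one it exceeds $c_0\lambda h/2$ at all net points at distance at least $\lambda h$ from $\theta_n$. ∎

**Lemma D.3.** *With probability tending to one,*
$$E_n|\nabla\tilde\mu-\nabla\mu_n|(T,U_{\tilde\theta})\le n^{-\alpha/50},$$
*where the expectation is over a new visit.*

**Proof.** Condition on $\tilde\theta$, with $|\tilde\theta-\theta_n|\le\lambda h$. Let $\mu^b$ be the first-order Taylor polynomial of $\mu_n$ at the center of each square of side $b$. It is feasible in step 2 of the algorithm for large $n$, and it differs from $\bar Y_n$ by $O(b^{1+\alpha})$.

There are $O(b^{-2})$ relevant squares; call their probabilities $p_D$. On each square, the least squares criterion, apart from the term $Y^2$, is a combination of boundedly many sample moments with coefficients $O(\lambda^2)$. Its uniform deviation from its mean therefore has expectation at most
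$$\lambda^C\sum_D(p_D/n_0)^{1/2}\le\lambda^Cb^{-1}n^{-1/2}\le\lambda^Cb^4.$$
Consequently $d=\tilde\mu-\mu^b$ satisfies $E_nd^2=O_p(\lambda^Cb^{2+2\alpha})$.

On a square where $|\nabla d|>b^{\alpha/4}$, the set $\{|d|\le b^{1+\alpha/2}\}$ lies in a strip of area at most $Cb^{2+\alpha/4}$. The density bound and Markov's inequality give
$$P_n(|\nabla d|>b^{\alpha/4})\le Cb^{\alpha/4}+O_p(\lambda^Cb^\alpha).$$
Finally, $|\nabla d|\le C\lambda$ and $|\nabla\mu^b-\nabla\mu_n|\le Cb^\alpha$. The expectation in the lemma is therefore $O_p(\lambda^Cb^{\alpha/4})=o_p(n^{-\alpha/50})$. ∎
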